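\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,geometry}
\allowdisplaybreaks
\newcommand{\rd}{\mathrm{d}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\begin{document}
\title[Coagulation-Fragmentation with Size Diffusion]{Global Existence and Blow-up for the Coagulation-Fragmentation Equation with Size Diffusion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Global mass-conserving solutions to the coagulation-fragmentation equation with size diffusion are constructed for kernels dominated by a linear function of the sizes times a power $\sigma<1$ of the local rate of diffusion and fragmentation. Uniqueness and regularity are obtained under an additional bound. The range $\sigma<1$ is optimal. In particular, for every $\sigma>1$, the reabsorption of very small fragments can cause blow-up in finite time for arbitrarily small mass.
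\end{abstract}

\maketitle

\section{Introduction}

The initial boundary value problem
\begin{subequations}\label{CF}
\begin{align}
\partial_t\phi&=\partial_x^2\phi+\cF(\phi)+\cK(\phi)\,,\qquad (t,x)\in(0,\infty)^2\,,\\
\phi(t,0)&=0\,,\qquad \phi(0,x)=f(x)\,,
\end{align}
\end{subequations}
with
\begin{align*}
\cF(\phi)(x)&:=-a(x)\phi(x)+\int_x^\infty a(y)b(x,y)\phi(y)\,\rd y\,,\\
\cK(\phi)(x)&:=\frac12\int_0^xk(y,x-y)\phi(y)\phi(x-y)\,\rd y-\phi(x)\int_0^\infty k(x,y)\phi(y)\,\rd y\,,
\end{align*}
governs the size distribution $\phi\ge0$ of particles which fluctuate in size, break at rate $a$ into fragments distributed according to $b$, and merge at rate $k$. It is studied in \cite{OFJM} in connection with ice crystals.

Without diffusion, it is well known that strong fragmentation can prevent the loss of mass caused by a rapidly growing kernel \cite{dC,ELMP}. Banasiak \cite{Ban} constructs global classical solutions when $k$ is dominated by a power of $a$, and singular kernels of linear growth are treated in \cite{BGL} for pure coagulation. We refer to \cite{BLL} for the general theory, and to \cite{Shi} for recent work on the different problem of diffusion in space.

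For \eqref{CF}, Lauren\c{c}ot and Walker develop the linear theory in \cite{LW1} and prove local well-posedness in \cite{LW2}. Their global existence theorem, the best one known to us, leaves out the additive kernel, Smoluchowski's kernel, and the kernels of \cite{Ban}. The purpose of this paper is to find the growth of $k$ up to which global existence holds.

\subsection*{Notation and Assumptions}

Throughout, $m>1$, the functions $a$, $b$, and $k$ are measurable and non-negative, and $k$ is symmetric. As in \cite{LW2}, $a$ is bounded on bounded sets and there is $\delta_2\in(0,1)$ with
\begin{equation}\label{B}
\int_0^yx\,b(x,y)\,\rd x=y\,,\qquad \int_0^yx^2b(x,y)\,\rd x\le(1-\delta_2)y^2\,,\qquad y>0\,.
\end{equation}
We write $X_r:=L_1((0,\infty),x^r\rd x)$, $M_r(f):=\int x^rf$, $X_{1,r}:=X_1\cap X_r$, and $E_0:=X_{1,m}$. A superscript $+$ denotes the positive cone, and integrals without limits are taken in the size variables over $(0,\infty)$.

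Diffusion and fragmentation alter a particle of size $x$ at a rate of order
\[
\omega(x):=1+x^{-2}+a(x)\,,
\]
and we measure $k$ against this rate. Our main assumption is that there are $K>0$, $N\ge0$, $\varepsilon\ge0$, and $\sigma\in[0,1)$ such that
\begin{equation}\label{H}\tag{H}
k(x,y)\le K\big(y+y^{-N}\big)\left[\omega(y)^\sigma+\Big(\frac{1+x}{1+y}\Big)^{\varepsilon}\omega(x)^\sigma\right],\qquad 0<x\le y\,,
\end{equation}
where either $\varepsilon>0$, or $a$ is almost increasing in the sense that $1+a(x)\le K(1+a(y))$ for $x\le y$. For non-decreasing or bounded $a$, it thus suffices that
\[
k(x,y)\le K(1+x+y)\big(\omega(x)+\omega(y)\big)^\sigma\,.
\]
For uniqueness we also require that, for some $\nu\ge0$,
\begin{equation}\label{U}\tag{U}
k(x,y)\le Kx(1+y)^\nu\big[\omega(x)^\sigma+\omega(y)^\sigma\big]\,,\qquad 0<x\le y\,.
\end{equation}
Since $\omega\ge1$, the exponent $\sigma$ may be increased in both conditions.

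Let $\mathcal T$ be the set of $\vartheta\in C^1([0,\infty))$ with $\vartheta(0)=0$ whose second derivative is bounded and compactly supported in $(0,\infty)$. We put
\begin{gather*}
\cF^*\vartheta(y):=a(y)\Big(\int_0^y\vartheta(x)b(x,y)\,\rd x-\vartheta(y)\Big)\,,\qquad \cL\vartheta:=\vartheta''+\cF^*\vartheta\,,\\
\tilde\vartheta(x,y):=\vartheta(x+y)-\vartheta(x)-\vartheta(y)\,.
\end{gather*}
A \emph{weak solution} on $(0,T)$ is a function $\phi\in L_\infty((0,T),E_0^+)$ such that $(a+\omega^\tau)\phi\in L_1((0,T),E_0)$ for all $\tau<1$, the function $xk(x,y)\phi(t,x)\phi(t,y)$ is integrable on $(0,T)\times\{x<y,\ y>\eta\}$ for all $\eta>0$, and
\begin{equation}\label{W}
\int\vartheta\,(\phi(t)-f)=\int_0^t\Big(\int\phi\,\cL\vartheta+\iint_{x<y}\tilde\vartheta\,k\,\phi(x)\phi(y)\Big)\,\rd s
\end{equation}
for all $\vartheta\in\mathcal T$ and a.e. $t\in(0,T)$. It is \emph{global} if this holds for every $T>0$. The choice $\vartheta(x)=x$ shows that weak solutions conserve the mass $\varrho:=M_1(f)$.

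We next state the results of \cite{LW1,LW2} that we use and extend. The operator $\partial_x^2+\cF$ with domain $E_1:=\{f\in E_0: f'',af\in E_0,\ f(0)=0\}$ generates a positive analytic semigroup $(U(t))_{t\ge0}$ on $E_0$ \cite[Theorem~1.1]{LW1}. Let $E_\xi:=[E_0,E_1]_\xi$. Given $0\le\theta_0<\theta<1$, set $\ell(x):=x^{1-2\theta_0}$ for $x\le1$ and $\ell(x):=(1+a(x))^\theta x^m$ for $x>1$, and consider the conditions
\begin{align}
k(x,y)&\le K\frac{\ell(x)\ell(y)}{x+y+(x+y)^m}\,, && x,y>0\,,\label{K1}\\
k(x,y)&\le K\frac{\ell(x)(y+y^m)+\ell(y)(x+x^m)}{x+y+(x+y)^m}\,, && x,y>0\,,\label{K2}\\
k(x,y)&\le K\frac{xy}{x+y}\big[(1+a(x))^\theta+(1+a(y))^\theta\big]\,, && x,y>1\,,\label{K3}
\end{align}
of which the second implies the first. The space $E_\theta$ embeds in $Y:=L_1((0,\infty),\ell\,\rd x)$. By \cite[Theorem~1.1]{LW2}, if \eqref{K1} holds, $\xi\in[0,1)$, and $2\theta<1+\xi$, then each $f\in E_\xi^+$ gives a unique maximal \emph{classical solution}
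\[
\phi\in C([0,t^+),E_\xi^+)\cap C((0,t^+),E_1)\cap C^1((0,t^+),E_0)\,,\qquad t^+=t^+(f)\,,
\]
and this solution conserves mass. If $t^+<\infty$, then $\|\phi(t)\|_Y$ is unbounded near $t^+$, and under \eqref{K2} so is $\|\phi(t)\|_{E_0}$. Finally, \cite[Theorem~1.3]{LW2} states that $t^+=\infty$ when \eqref{K2} and \eqref{K3} hold with $\theta_0\le1/2$.

\begin{theorem}[{\bf Global Existence}]\label{T1}
Assume \eqref{H}. For every $f\in E_0^+$, problem \eqref{CF} has a global weak solution. For $T>0$ and $\tau<1$, it satisfies
\begin{equation}\label{AP}
\|\phi\|_{L_\infty((0,T),E_0)}+\int_0^T\|(a+\omega^\tau)\phi(t)\|_{E_0}\,\rd t\le C\,,
\end{equation}
where $C$ depends on $f$ only through an upper bound for $\|f\|_{E_0}$.
\end{theorem}

\begin{theorem}[{\bf Well-Posedness}]\label{T2}
Assume \eqref{H}.

\smallskip\noindent{\bf (a) Classical Solutions:} Suppose \eqref{K1}. If \eqref{K2} holds, or if $1+a(x)$ is bounded above and below by positive multiples of $(1+x)^\gamma$ for some $\gamma\ge0$, then $t^+(f)=\infty$ for all $f\in E_\xi^+$, where $\xi\in[0,1)$ and $2\theta<1+\xi$.

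\smallskip\noindent{\bf (b) Uniqueness:} Suppose \eqref{U} with $r:=m-\nu>1$. Then the weak solution is unique for every $f\in E_0^+$, and $f\mapsto\phi$ is Lipschitz continuous from bounded subsets of $E_0^+$, with the norm of $X_{1,r}$, to $C([0,T],X_{1,r})$.

\smallskip\noindent{\bf (c) Smoothing:} Suppose \eqref{U} with $\nu=0$. Then, for every $f\in E_0^+$,
\[
\phi\in C([0,\infty),E_0)\cap C((0,\infty),E_1)\cap C^1((0,\infty),E_0)\,.
\]
\end{theorem}

The following comments compare these statements with \cite{LW2}.

\smallskip\noindent{\bf (i)} For $x\le y$, the right-hand side of \eqref{K2} is comparable to $\ell(x)+(x+x^m)\ell(y)/(y+y^m)$. Hence \eqref{K2} and \eqref{K3} imply \eqref{U} with $\nu=0$ and $\sigma=\theta$. Conversely, \eqref{U} with $\nu=0$ implies \eqref{K2} and \eqref{K3} with $\theta_0=\sigma<\theta$, and also \eqref{H} with $\varepsilon=1$. Theorem~\ref{T2} thus contains \cite[Theorem~1.3]{LW2} and removes from it both $\theta_0\le1/2$ and $f\in E_\xi$.

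\smallskip\noindent{\bf (ii)} The additive kernel $x+y$ and Smoluchowski's kernel $(x^{1/3}+y^{1/3})(x^{-1/3}+y^{-1/3})$ satisfy \eqref{H} for every $a$. They satisfy \eqref{U} with $\nu=1$ and $\nu=1/3$, respectively. For bounded $a$, neither is covered by the local theory of \cite{LW2}.

\smallskip\noindent{\bf (iii)} The kernels $K[(1+a(x))^\alpha+(1+a(y))^\alpha]$, $\alpha\in(0,1)$, are singled out in \cite{LW2} as escaping the global theory. They satisfy \eqref{H} with $\varepsilon=1$, and \eqref{K1} with $\theta_0=1/2$.

\smallskip\noindent{\bf (iv)} As $x\to0$, the singularity $x^{-p}$ is allowed for $p<2$ in \eqref{H} and for $p<1$ in \eqref{U}.

\medskip
The restriction $\sigma<1$ cannot be relaxed.

\begin{theorem}[{\bf Optimality}]\label{T3}
\noindent{\bf (a)} Let $\gamma>0$, $a(x)=x^\gamma$, and $\sigma>1$. There are $b$ satisfying \eqref{B} and a kernel $k$ which vanishes on $(0,1)^2\cup(1,\infty)^2$ and satisfies
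\[
k(x,y)\le Ky\min\{\omega(x),\omega(y)\}^\sigma\,,\qquad x<1<y\,,
\]
with the following property. For all $\varrho>0$ and $T>0$, there is a non-negative $f\in C_c^\infty((0,\infty))$ of mass $\varrho$ for which \eqref{CF} has no weak solution on $(0,T)$.

\smallskip\noindent{\bf (b)} The coefficients $a(x)=x$, $b(x,y)=2/y$, and $k(x,y)=xy$ satisfy \eqref{H} and \eqref{U} with $\sigma=1$. For them, no $f\in E_0^+\cap X_0$ with $\varrho>2$ gives a global weak solution.
\end{theorem}

Part (b) is the classical argument on the number of particles \cite{VZ,ELMP}. The mechanism in (a) seems to be new. Large particles never merge with each other, but they disintegrate into dust, which the surviving ones absorb at once. The survivors become larger, so they disintegrate faster, and the process ends in finite time. This identifies the threshold for global existence within the local theory of \cite{LW2}.

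\begin{corollary}\label{C4}
Let $a(x)=x^\gamma$ with $\gamma>0$. If $\theta_0+\theta<3/2+1/\gamma$, then \eqref{K1} and \eqref{K3} imply that all non-negative classical solutions are global. If $\theta_0+\theta>3/2+1/\gamma$, then there are $b$ and $k$ satisfying \eqref{B}, \eqref{K1}, and \eqref{K3}, and a non-negative $f\in C_c^\infty((0,\infty))$, with $t^+(f)<\infty$.
\end{corollary}

When the fragments are not too fine, the singularity and the growth of $k$ no longer compete.

\begin{proposition}\label{P5}
Let $a(x)=x^\gamma$ with $\gamma>0$, $p\in(0,1)$, and $1\le\beta<1+\gamma$. Suppose that
\[
\int_0^yx^{1-p}b(x,y)\,\rd x\le Ky^{1-p}\,,\qquad k(x,y)\le K(1+x^{-p})(1+y)^\beta\,,\quad 0<x\le y\,.
\]
Then each $f\in E_0^+\cap X_{1-p}$ gives a global weak solution in $L_{\infty,loc}([0,\infty),X_{1-p})$. It is unique in this class if $m>1+\beta$.
\end{proposition}

For $b(x,y)=2/y$ and $k(x,y)=x^\lambda y^\mu+x^\mu y^\lambda$ with $-1<\lambda\le\mu$ and $\mu\ge0$, this covers the whole range $\max\{\mu,\lambda+\mu\}<1+\gamma$. We do not settle uniqueness under \eqref{H} alone, the case $\varepsilon=0$ for arbitrary $a$, or the case of equality in Corollary~\ref{C4}.

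As in \cite{dC,ELMP,Ban,LW2}, the proof of Theorem~\ref{T1} uses the dissipation of a superlinear moment by fragmentation. We combine it with a concave moment, which coagulation decreases and diffusion dissipates at small sizes. Uniqueness relies on the same weight and on the weighted $L_1$-argument of Ball and Carr \cite{BC}. From now on, $C$ and $c$ are positive constants which may change from line to line.

\section{Global Existence}

\subsection{Diffusion and Fragmentation}

Fix a smooth non-decreasing function $g$ with $g=1$ on $[0,2]$ and $g(x)=x$ for $x\ge3$. For $r>1$ and $\tau\in(1/2,1)$, set
\[
W_r(x):=x\,g(x)^{r-1}\,,\qquad v(x):=\frac{x}{1+x^{2-2\tau}}\,.
\]

\begin{lemma}\label{L1}
For $0<x\le y$,
\begin{gather}
|W_r''|\le CW_r\,,\qquad \cF^*W_r\le CW_r-c\,aW_r\,,\qquad \tilde W_r(x,y)\le C\frac xyW_r(y)\mathbf 1_{\{y>1\}}\,,\label{w1}\\
\cL v(x)\le2x(1+a(x))-c\,x\,\omega(x)^\tau\,,\qquad \tilde v\le0\,.\label{w2}
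\end{gather}
Moreover, for a small $\kappa\in(0,1)$, the weight $w:=W_r+\kappa v$ satisfies $W_r\le w\le2W_r$ and
\begin{equation}\label{w3}
\cL w\le Cw-c\,(a+\omega^\tau)w\,.
\end{equation}
\end{lemma}

\begin{proof}
The first and third bounds in \eqref{w1} hold because $W_r$ is linear on $[0,2]$ and $0\le W_r'\le Cg^{r-1}$. By \eqref{B} and H\"older's inequality, $\int_0^yx^rb(x,y)\,\rd x\le(1-\delta_r)y^r$ for some $\delta_r>0$. Since $W_r(x)\le x^r+3^{r-1}x$, we get $\cF^*W_r(y)\le a(y)(3^{r-1}y-\delta_ry^r)$ for $y\ge3$. As $\cF^*W_r\le0$ everywhere and $a$ is locally bounded, the second bound follows.

With $\eta:=2-2\tau\in(0,1)$,
\[
v''(x)=-\eta x^{\eta-1}\frac{1+\eta+(1-\eta)x^\eta}{(1+x^\eta)^3}\le x-\frac\eta8x^{1-2\tau}\,.
\]
In particular $v$ is concave, so that $\tilde v\le0$. Also $\cF^*v\le xa$ by \eqref{B}, and $\omega^\tau\le1+a+x^{-2\tau}$. This proves \eqref{w2}. Finally, \eqref{w3} follows from \eqref{w1}, \eqref{w2}, and the inequalities $x\le W_r$ and $\omega^\tau W_r\le x\omega^\tau+(2+a)W_r$.
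\end{proof}

\subsection{Coagulation}

Elements of $E_1$ are bounded and belong to $X_s$ for $s\in(-1,m]$ \cite[Lemma~2.1]{LW1}. Integrating by parts, we see that a classical solution satisfies the differential form of \eqref{W} on $(0,t^+)$ for $\vartheta\in\mathcal T$, for $\vartheta=v$, and for $\vartheta=W_r$ with $r\le m$.

\begin{proposition}\label{P2}
Assume \eqref{H} and \eqref{K1}. Then every non-negative classical solution satisfies \eqref{AP} for $T<t^+$. The constant depends only on $a$, $b$, $m$, $\tau$, the parameters in \eqref{H}, and upper bounds for $T$ and $\|f\|_{E_0}$.
\end{proposition}

\begin{proof}
We may assume that $\varrho>0$ and $\tau>\max\{\sigma,1/2\}$. For $r\in(1,m]$, let $I_r:=\int W_r\phi$ and
\[
P_r:=\iint_{x<y}x\,\omega(x)^\sigma\Big(\frac{1+x}{1+y}\Big)^\varepsilon W_r(y)\phi(x)\phi(y)\le M_1(\omega^\sigma\phi)\,I_r\,.
\]
By \eqref{H} and \eqref{w1},
\[
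\iint_{x<y}\tilde W_rk\,\phi(x)\phi(y)\le C\varrho\int(1+a)^\sigma W_r\phi+CP_r\,.
\]
Since $\sigma<1$, Lemma~\ref{L1} and Young's inequality give
\begin{align}
\frac{\rd I_r}{\rd t}+c\int(1+a)W_r\phi&\le C(I_r+P_r)\,,\label{e1}\\
\frac{\rd}{\rd t}\int w\phi+c\int(a+\omega^\tau)w\phi&\le C(I_r+P_r)\,.\label{e2}
\end{align}
It suffices to bound $I_m$. Indeed, then $P_m\le CM_1(\omega^\sigma\phi)$, which Young's inequality absorbs in the left-hand side of \eqref{e2} with $r=m$.

Suppose first that $\varepsilon>0$, and take $r:=\min\{m,1+\varepsilon\}$. For $x\le y$,
\[
x\Big(\frac{1+x}{1+y}\Big)^\varepsilon W_r(y)\le CyW_r(x)\,,
\]
so that $P_r\le C\varrho\int\omega^\sigma w\phi$. This term is absorbed in \eqref{e2}, and Gronwall's lemma bounds $\int_0^TM_1(\omega^\tau\phi)\,\rd t$. Then \eqref{e1} with $r=m$ and Gronwall's lemma bound $I_m$.

Suppose next that $a$ is almost increasing. Then $\hat a(y):=\sup_{x\le y}(1+a(x))$ is non-decreasing and lies between $1+a$ and $K(1+a)$. Chebyshev's inequality for the non-decreasing functions $\hat a$ and $g^{m-1}$ and the measure $x\phi\,\rd x$ yields
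\[
M_1((1+a)\phi)\,I_m\le K\varrho\int(1+a)W_m\phi\,.
\]
Dividing \eqref{e1} by $I_m$ and using \eqref{w2}, we obtain
\begin{align*}
\frac{\rd}{\rd t}\log I_m+c\,M_1((1+a)\phi)&\le C+CM_1(\omega^\sigma\phi)\,,\\
\frac{\rd}{\rd t}\int v\phi+c\,M_1(\omega^\tau\phi)&\le2M_1((1+a)\phi)\,.
\end{align*}
We add a small multiple $\kappa'$ of the second inequality to the first and use $\sigma<\tau$. The result is $\frac{\rd}{\rd t}\big(\log I_m+\kappa'\int v\phi\big)\le C$. Since $0\le\int v\phi\le\varrho$, this bounds $I_m$.
\end{proof}

\subsection{Proof of Theorem~\ref{T1}}

The kernel $k_n:=k\mathbf 1_{[1/n,n]^2}$ is bounded. It satisfies \eqref{K2} and \eqref{K3} with $\theta_0=0$ and $\theta=1/4$. By \cite[Theorem~1.3]{LW2} with $\xi=0$, there is a global classical solution $\phi_n\ge0$ with kernel $k_n$ and initial value $f$. By Proposition~\ref{P2}, it satisfies \eqref{AP} uniformly in $n$. Note that \eqref{H} gives, for each $\eta>0$,
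\begin{equation}\label{e3}
xk(x,y)\le C(\eta)\,xy\big[\omega(x)^\sigma+\omega(y)^\sigma\big]\,,\qquad x\le y\,,\quad y>\eta\,.
\end{equation}

\medskip\noindent{\bf Step 1: Compactness.} Let $\chi\in C_c^\infty((0,\infty))$ and $\psi_n:=\chi\phi_n$. Then $\partial_t\psi_n-\partial_x^2\psi_n=h_n$ on $\mathbb R$, where
\[
\langle h_n,\vartheta\rangle=\int\big[\chi''\vartheta+2\chi'\vartheta'+\cF^*(\chi\vartheta)\big]\phi_n+\iint_{x<y}\widetilde{\chi\vartheta}\;k_n\phi_n(x)\phi_n(y)\,.
\]
The function $\widetilde{\chi\vartheta}$ vanishes near the origin and is bounded by $Cx\|\vartheta\|_{W^1_\infty}$. Hence, by \eqref{e3},
\[
|\langle h_n,\vartheta\rangle|\le CM_1\big((a+\omega^\sigma)\phi_n\big)\|\vartheta\|_{W_\infty^1}\,,
\]
and the factor in front of the norm is bounded in $L_1(0,T)$. The heat kernel $\Gamma_t$ satisfies $\|\Gamma_t(\cdot+s)-\Gamma_t\|_{W_1^1}\le C|s|^{1/2}t^{-3/4}$ for $t\le T$. Duhamel's formula therefore gives
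\[
\int_0^T\|\psi_n(t,\cdot+s)-\psi_n(t)\|_{L_1(\mathbb R)}\,\rd t\le C|s|^{1/2}\,.
\]
Thus $(\psi_n)$ is bounded in $L_1((0,T),W_1^{1/4}(\mathbb R))$ and has fixed compact support, while $(\partial_t\psi_n)$ is bounded in $L_1((0,T),H^{-3}(\mathbb R))$. By the Aubin--Lions--Simon lemma \cite[Corollary~4]{Sim} and a diagonal argument, a subsequence of $(\phi_n)$ converges in $L_{1,loc}([0,\infty)\times(0,\infty))$ and a.e. to some $\phi\ge0$. By Fatou's lemma, $\phi$ satisfies \eqref{AP}.

\medskip\noindent{\bf Step 2: Passage to the Limit.} Using \eqref{AP} with $\tau>\sigma$ for small sizes, and $m>1$ for large sizes, we see that
\[
\lim_{R\to\infty}\sup_n\int_0^T\int_{(0,1/R)\cup(R,\infty)}x(a+\omega^\sigma)\phi_n\,\rd x\,\rd t=0\,.
\]
So $(a+\omega^\sigma)\phi_n\to(a+\omega^\sigma)\phi$ in $L_1((0,T),X_1)$, and we may assume that $\phi_n(t)\to\phi(t)$ in $X_1$ for a.e. $t$. Since the mass is bounded, dominated convergence shows that $xy\,\omega(x)^\sigma\phi_n(t,x)\phi_n(t,y)$ converges in $L_1((0,T)\times(0,\infty)^2)$. For $\vartheta\in\mathcal T$, we have $|\cL\vartheta|\le Cx(1+a)$, while $\tilde\vartheta$ vanishes near the origin and $|\tilde\vartheta|\le Cx$. In view of \eqref{e3}, we can pass to the limit in \eqref{W}. \qed

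\section{Well-Posedness}

\subsection{Proof of Theorem~\ref{T2}}

\noindent{\bf Step 1: Classical Solutions.} Assume that $t^+<\infty$. By Proposition~\ref{P2}, \eqref{AP} holds with $T=t^+$, which is impossible under \eqref{K2}. So let $1+a$ be comparable to $(1+x)^\gamma$, and fix $t_0\in(0,t^+)$. Then $\phi(t_0)\in E_1\subset X_{m+\gamma}$.

For $R\ge1$, the function $h:=(g^{-1}+R^{-1})^{-\gamma}$ is bounded, non-decreasing, and constant on $[0,2]$. It satisfies $x|h'|+x^2|h''|\le Ch$ uniformly in $R$. Since $\cF^*(hW_m)\le h\cF^*W_m$, the weight $hW_m$ satisfies \eqref{w1} uniformly in $R$. The proof of \eqref{e1} then gives
\[
\frac{\rd}{\rd t}\int hW_m\phi\le C\big(1+M_1(\omega^\sigma\phi)\big)\int hW_m\phi\,.
\]
Letting $R\to\infty$ after integration, we find that $\|(1+a)\phi\|_{E_0}$ is bounded on $[t_0,t^+)$.

For $t\in(t_0,t^+)$ and $\eta\in(0,1]$, we now use the test function
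\[
\vartheta(s,x):=\frac{\eta^3x}{(t-s+\eta^2)^{3/2}}\exp\Big(-\frac{x^2}{4(t-s+\eta^2)}\Big)\,,\qquad s\in[t_0,t]\,.
\]
It solves the backward heat equation, and $\tilde\vartheta\le0$ because $\vartheta/x$ decreases in $x$. Moreover $\cF^*\vartheta\le\eta^3(t-s+\eta^2)^{-3/2}xa$. Hence
\[
e^{-1/4}\int_0^\eta x\phi(t,x)\,\rd x\le\frac{\varrho\,\eta^3}{(t-t_0)^{3/2}}+2\eta^2\sup_{[t_0,t^+)}M_1(a\phi)\,.
\]
As $\theta_0<1$, summation over dyadic intervals bounds $\int_0^1x^{1-2\theta_0}\phi(t,x)\,\rd x$ near $t^+$. Thus $\|\phi(t)\|_Y$ is bounded near $t^+$, a contradiction.

\medskip\noindent{\bf Step 2: Uniqueness.} By \eqref{U} and $r+\nu=m$,
\begin{equation}\label{e4}
W_r(y)k(x,y)\le CxW_m(y)\big[\omega(x)^\sigma+\omega(y)^\sigma\big]\,,\qquad x\le y\,.
\end{equation}
For a weak solution $\phi$, the gain and loss terms of both $\cK(\phi)$ and $\cF(\phi)$ therefore belong to $L_1((0,T),X_{1,r})$. An odd Schwartz function is a pointwise limit on $(0,\infty)$, together with its second derivative, of functions $\vartheta_j\in\mathcal T$ with $|\vartheta_j|+|\vartheta_j''|\le Cx$. Hence it is admissible in \eqref{W}. Testing with odd solutions of the backward heat equation gives
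\[
\phi(t)=S(t)f+\int_0^tS(t-s)\big[\cF(\phi)+\cK(\phi)\big](s)\,\rd s\,.
\]
Here $S$ is the Dirichlet heat semigroup, which is analytic on $X_{1,r}$ \cite[Proposition~3.1]{LW1}. In particular, $\phi\in C([0,T],X_{1,r})$.

Let $\psi$ be a second weak solution, and set $d:=\phi-\psi$ and $\Sigma:=\phi+\psi$. Take $w$ from Lemma~\ref{L1} with $\tau>\sigma$. The function $d_\eta:=S(\eta)d$ solves an inhomogeneous heat equation in the strong sense, and Kato's inequality \cite[Lemma~2.3]{LW1} gives $\int w\,\mathrm{sign}(d_\eta)\,\partial_x^2d_\eta\le\int w''|d_\eta|$. We let $\eta\to0$, using $w''\le Cw$ and Fatou's lemma. A weak-$*$ limit $\zeta$ of $\mathrm{sign}(d_\eta)$ satisfies $|\zeta|\le1$ and $\zeta d=|d|$, and we obtain, in integrated form,
\begin{align*}
\frac{\rd}{\rd t}\int w|d|&\le\int w''|d|+\int w\zeta\,\cF(d)+\frac12\iint\widetilde{w\zeta}\;k\,d(x)\Sigma(y)\\
&\le\int|d|\,\cL w+\frac12\iint\big[w(x+y)-w(x)+w(y)\big]k\,|d(x)|\,\Sigma(y)\,.
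\end{align*}
If $y>x$, the bracket is at most $CW_r(y)$, and we use \eqref{e4}. If $y\le x$, it is at most $Cyw(x)/x$, and $k\le Cx[\omega(x)^\sigma+\omega(y)^\sigma]$ by \eqref{H} for $x>1$ and by \eqref{U} for $x\le1$. In all cases,
\[
\big[w(x+y)-w(x)+w(y)\big]k\le Cw(x)W_m(y)\big[\omega(x)^\sigma+\omega(y)^\sigma\big]\,.
\]
Since $\|\Sigma\|_{E_0}$ is bounded, \eqref{w3} and Young's inequality yield
\[
\frac{\rd}{\rd t}\int w|d|+c\int\omega^\tau w|d|\le C\big(1+\|\omega^\sigma\Sigma\|_{E_0}\big)\int w|d|\,.
\]
By Gronwall's lemma,
\begin{equation}\label{e5}
\sup_{[0,T]}\|d\|_{X_{1,r}}+\int_0^T\|\omega^\sigma d\|_{X_{1,r}}\,\rd t\le C\|d(0)\|_{X_{1,r}}\,.
\end{equation}
This proves uniqueness. By \eqref{AP}, the constant is uniform on bounded subsets of $E_0^+$.

\medskip\noindent{\bf Step 3: Smoothing.} Let $\nu=0$, so that $r=m$ and \eqref{K2} holds with $\theta_0=\sigma<\theta<1$. Approximate $f$ in $E_0$ by non-negative $f_j\in C_c^\infty((0,\infty))$. The corresponding classical solutions $\phi_j$ are global by Step~1, and they are weak solutions by Proposition~\ref{P2} and \eqref{e3}. By \eqref{e4} and \eqref{e5}, $\phi_j\to\phi$ in $C([0,T],E_0)$ and $\cK(\phi_j)\to\cK(\phi)$ in $L_1((0,T),E_0)$. Hence
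\[
\phi(t)=U(t)f+\int_0^tU(t-s)\cK(\phi(s))\,\rd s\,.
\]
Since $U(t)$ maps $E_0$ to $E_\theta$ with norm at most $Ct^{-\theta}$, we have $\phi(t_0)\in E_\theta^+$ for a.e. $t_0>0$. By Step~1 with $\xi=\theta$, the classical solution starting from $\phi(t_0)$ is global. By Step~2, it coincides with $\phi(t_0+\cdot)$. \qed

\subsection{Proof of Proposition~\ref{P5}}

Let $\phi_n$ be the solution with the truncated kernel $k_n$. For $x\le y$, we have $(x+y)^{1-p}-x^{1-p}-y^{1-p}\le-px^{1-p}$. Testing with concave Lipschitz functions increasing to $x^{1-p}$ gives, in integrated form,
\[
\frac{\rd}{\rd t}M_{1-p}(\phi_n)\le KM_{1-p}(a\phi_n)-p\iint_{x<y}x^{1-p}k_n\phi_n(x)\phi_n(y)\,.
\]
Choose $r\in(1,m]$ with $r+\beta-2<\gamma$. By \eqref{w1}, $\tilde W_r-px^{1-p}$ can be positive only if $y>1$ and $x^{-p}\le Cy^{r-1}$. Therefore
\[
(\tilde W_r-px^{1-p})k\le CxW_r(y)(1+y)^{r+\beta-2}\,.
\]
After integration, this term and $KM_{1-p}(a\phi_n)$ are absorbed by $c\int aW_r\phi_n$, up to a multiple of $\int(W_r+x^{1-p})\phi_n$. Gronwall's lemma bounds $M_{1-p}(\phi_n)$ on $[0,T]$, uniformly in $n$.

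With $\sigma:=\max\{(\beta-1)/\gamma,(1+p)/2\}<1$, we have
\begin{equation}\label{e6}
xk(x,y)\le C(\eta)(x+x^{1-p})\,y\,\omega(y)^\sigma\,,\qquad x\le y\,,\quad y>\eta\,.
\end{equation}
Thus the contribution of coagulation to the moment with weight $W_m$ is at most $C\int(1+a)^\sigma W_m\phi_n$, and \eqref{AP} follows from \eqref{w3}. The proof of Theorem~\ref{T1} now applies with \eqref{e6} in place of \eqref{e3}, because $(\phi_n)$ is bounded in $L_\infty((0,T),X_{1-p})$ and $x^{-p}\le\omega^\sigma$.

Finally, \eqref{U} holds with $\nu=\beta$. Step~2 above uses \eqref{H} only for $y\le x$ and $x>1$. There, \eqref{e6} gives instead the term $Cw(x)\omega(x)^\sigma(y+y^{1-p})$, which is absorbed in the same way since $M_{1-p}(\Sigma)$ is bounded. \qed

\section{Blow-up}

In this section, test functions may depend smoothly on finitely many absolutely continuous functions of time. By the usual approximation, \eqref{W} extends to them with $\partial_t\vartheta$ added to $\cL\vartheta$. We identify $t\mapsto\int\vartheta\phi$ with its absolutely continuous representative. We also fix a smooth, concave, non-decreasing function $\Phi$ with $\Phi(s)=s$ on $[0,1/2]$ and $\Phi=1$ on $[2,\infty)$.

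\subsection{The Coefficients}

Let $a(x)=x^\gamma$ and $\sigma>1$. Choose $q\in(0,1)$ and then $\delta\in(0,1/4)$ such that
\[
q\le\min\Big\{\gamma,\ 2(\sigma-1),\ \frac{2(m-1)}{\gamma}\Big\}\,,\qquad n:=\frac{q\gamma}{2\delta}\ge12\,.
\]
We call a particle \emph{dust} if its size is less than $1$ and \emph{large} if its size exceeds $2$. Define the \emph{level} $u$ by
\[
u(x):=x^{-2\delta/\gamma}\quad(x\le1)\,,\qquad u(y):=y^\delta\quad(y\ge1)\,.
\]
Then $x^{-2}=u(x)^{\gamma/\delta}$ and $x^{-q}=u(x)^n$ for $x\le1$, while $a(y)=u(y)^{\gamma/\delta}$ for $y\ge1$.

For $y\le2$, let $b(x,y):=2/y$. For $y>2$, let $b(\cdot,y)$ be the multiple of the indicator function of $\{x<1:u(y)\le u(x)\le u(y)+1\}$ which has mass $y$. Then \eqref{B} holds with $\delta_2=1/3$. Next, set
\[
k(x,y)=k(y,x):=\frac{x^{-2-q}y^{1-4\delta}}{4\delta}\qquad\text{if }x<1\,,\ y>2\,,\ u(x)\le u(y)+4\,,
\]
and $k:=0$ otherwise. Where $k(x,y)>0$ and $x<y$, we have $\omega(x)\le C\omega(y)$, so that $k$ satisfies the bound in Theorem~\ref{T3}~(a).

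The kernel is designed so that absorption acts almost as a translation in the variable $z(y):=y^{4\delta}$. Indeed, let $x<1$, $y>2$, and $k(x,y)>0$, and put $h:=z(x+y)-z(y)$ and $h_0:=4\delta xy^{4\delta-1}\le x$. Then $(1-x)h_0\le h\le h_0$ and $k=x^{-1-q}/h_0$, whence
\begin{equation}\label{b1}
k\,(e^h-1)\le x^{-1-q}+x^{-q}\,,\qquad k\,(1-e^{-h})\ge x^{-1-q}-2x^{-q}\,.
\end{equation}
Also $(e^{\pm z})''\le e^{\pm z}$ on $[1,\infty)$.

\subsection{Proof of Theorem~\ref{T3}~(a)}

We may assume that $T\le1$. Let $u_0$ be large, $y_0:=u_0^{1/\delta}$, and let $f\ge0$ be a smooth function of mass $\varrho$ supported in $\{u_0^4-4\le z\le u_0^4-2\}$. Suppose that $\phi$ is a weak solution on $(0,T)$. Below, $C$ and $c$ are independent of $u_0$ and $\phi$, and $u_0$ is increased whenever necessary.

\medskip\noindent{\bf Step 1: The Speed.} Let
\[
V(t):=\int_0^1x^{-1-q}\phi\,\rd x\,,\qquad Q(t):=\int_0^1x^{-q}\phi\,\rd x\le\varrho^{1/3}V(t)^{2/3}\,.
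\]
We first check that $V\in L_1(0,T)$. As $\eta\to0$, the functions $\vartheta_\eta(x):=(1-q)\int_0^x\max\{s,\eta\}^{-q}\,\rd s$ increase to $x^{1-q}$, and $\vartheta_\eta''=-q(1-q)x^{-1-q}\mathbf 1_{\{x>\eta\}}$. Test \eqref{W} with $\chi\vartheta_\eta$, where $\chi$ is a smooth cut-off equal to $1$ on $[0,1/2]$ and to $0$ on $[1,\infty)$. Coagulation gives a non-positive term, and
\begin{equation}\label{b2}
a(y)\int_0^{\min\{1,y\}}x^{1-q}b(x,y)\,\rd x\le\begin{cases}Cy\,,&y\le2\,,\\ y\,a(y)(u(y)+1)^n\le Ca(y)y^m\,,&y>2\,.\end{cases}
\end{equation}
Since $a\phi\in L_1((0,T),E_0)$, the claim follows as $\eta\to0$. We may thus define
\begin{gather*}
\bar z(t):=u_0^4+\int_0^t(1+V+Q)\,\rd s\,,\qquad \bar u:=\bar z^{1/4}\,,\qquad \bar y:=\bar u^{1/\delta}\,,\qquad \bar a:=a(\bar y)\,,\\
V_*(t):=\int_{\{x<1,\ u(x)>\bar u+3\}}x^{-1-q}\phi\,\rd x\,,\qquad \underline z(t):=u_0^4-6+\int_0^t(V-V_*-2Q-1)\,\rd s\,.
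\end{gather*}
Observe that
\begin{equation}\label{b3}
\int_0^T\bar u^{-8}V\,\rd t\le\int_0^T\frac{\bar z'}{\bar z^2}\,\rd t\le1\,.
\end{equation}

\medskip\noindent{\bf Step 2: Few Particles Run Ahead.} Let $\zeta\ge0$ be smooth, with $\zeta=0$ on $[0,1]$ and $\zeta=e^z$ on $[2,\infty)$. For large $R$, put $\zeta_R:=R\Phi(\zeta/R)$. By concavity, $\zeta_R(x+y)\le e^h\zeta_R(y)$ for $y>2$. Also $\cL\zeta_R\le\zeta_R+Cx$, since the fragments of large particles are dust. So \eqref{b1} gives
\[
\frac{\rd}{\rd t}\int\zeta_R\phi\le\bar z'\int\zeta_R\phi+C\,.
\]
Integrating and letting $R\to\infty$, we obtain $\int\zeta\phi\le Ce^{\bar z}$. As $u^4-\bar u^4\ge u^3$ for $u\ge\bar u+1$, this yields
\begin{equation}\label{b4}
\int_{\{y>2,\ u(y)>\bar u+1\}}e^{u(y)^3}\phi(t,y)\,\rd y\le C\,.
\end{equation}

\medskip\noindent{\bf Step 3: Many Particles Keep Pace.} Let $T_*\in(0,T]$ be the largest time such that
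\begin{equation}\label{b5}
\bar z(t)-\underline z(t)\le\bar u(t)^3\,,\qquad \int_0^t\bar a\,\rd s\le\log\frac{\bar u(t)\bar y(t)}{y_0}\,,\qquad t\in[0,T_*]\,.
\end{equation}
We work on $(0,T_*)$ from now on. Put $H(t,y):=1-e^{\underline z(t)-z(y)}-e^{z(y)-\bar z(t)}$. By \eqref{b5}, the set where $H>0$ lies in
\[
\mathcal C(t):=\{y>2:\bar u-1\le u(y)\le\bar u\}\,.
\]
A particle in $\mathcal C(t)$ interacts with all dust of level at most $\bar u+3$. Hence, for $y\in\mathcal C(t)$, \eqref{b1} gives
\begin{align*}
&\partial_tH+\partial_y^2H+\int_0^1k\,\big[H(t,x+y)-H(t,y)\big]\phi(t,x)\,\rd x\\
&\qquad\ge e^{\underline z-z}\big(-\underline z'-1+V-V_*-2Q\big)+e^{z-\bar z}\big(\bar z'-1-V-Q\big)=0\,.
\end{align*}
By convexity, the same expression with $H_+^3$ in place of $H$ is non-negative for all $y>2$. Moreover $\cF^*H_+^3\ge-\bar aH_+^3$. Thus $\frac{\rd}{\rd t}\int H_+^3\phi\ge-\bar a\int H_+^3\phi$. Since $H(0,\cdot)\ge1/2$ on the support of $f$ and $\int f\ge\varrho/y_0$, we deduce from \eqref{b5} that
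\begin{equation}\label{b6}
\int_{\mathcal C(t)}\phi(t,y)\,\rd y\ge\frac{\varrho}{8\,\bar u\,\bar y}\,.
\end{equation}

\medskip\noindent{\bf Step 4: Little Dust Is Out of Reach.} Let $B$ be smooth and non-decreasing, with $B=0$ on $(-\infty,2]$ and $B=1$ on $[3,\infty)$. Define $\Psi(t,x):=\vartheta_\eta(x)B(u(x)-\bar u)^{12}$ for $x<1$ and $\Psi:=0$ for $x\ge1$. Then $\partial_t\Psi\le0$ and $\int\Psi(0)f=0$. Let
\[
Z(t):=\{x<1:\bar u+2\le u(x)\le\bar u+3\}\,,
\]
and take $\eta$ so small that $\vartheta_\eta\ge x^{1-q}/2$ on $Z(t)$ for all $t\le T$. We have $x|u'|+x^2|u''|\le Cu$ and $\bar u^2B^{10}\le\bar u^4B^{12}+\bar u^{-8}$. Therefore, for $x<1$,
\[
\partial_x^2\Psi\le-q(1-q)x^{-1-q}B^{12}\mathbf 1_{\{x>\eta\}}+C\big(\bar u^4x^{-2}\Psi+\bar u^{-8}x^{-1-q}\big)\mathbf 1_{Z(t)}\,.
\]
The contribution of coagulation is $-\int\Psi(x)\phi(x)\big(\int k(x,y)\phi(y)\,\rd y\big)\,\rd x$. For $x\in Z(t)$, \eqref{b6} gives
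\[
\int k(x,y)\phi(y)\,\rd y\ge c\,x^{-2-q}\,\frac{\bar y^{1-4\delta}}{\bar u\,\bar y}\ge c\,\bar u^{n-5}x^{-2}\,.
\]
As $n-5>4$, coagulation absorbs the term $C\bar u^4x^{-2}\Psi$. A large particle has fragments where $\Psi>0$ only if its level exceeds $\bar u+1$. By \eqref{b2} and \eqref{b4}, the contribution of fragmentation is thus at most $C$. Integrating in time, using \eqref{b3}, and letting $\eta\to0$, we obtain $\int_0^{T_*}V_*\,\rd t\le C$. By H\"older's inequality,
\begin{equation}\label{b7}
\bar z-\underline z=6+\int_0^t(2+3Q+V_*)\,\rd s\le C\bar z^{2/3}\le\frac{\bar u^3}{2}\,.
\end{equation}

\medskip\noindent{\bf Step 5: A Lower Bound for the Speed.} Define $\mu>0$ by $e^{5\mu}=1+\delta$, and let $\lambda:=1+1/\delta$. Take a smooth function $\psi$ with $0\le\psi'\le1$, such that $\psi(s)=s$ for $s\le1$ and $\psi$ is constant on $[2,\infty)$. Set
\[
\Theta(t,u):=\exp\big(\mu\bar u+\mu\psi(u-\bar u)\big)\,.
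\]
This function is non-decreasing in $t$ and $u$, equals $e^{\mu u}$ for $u\le\bar u+1$, and is at most $Ce^{\mu\bar u}$. It also satisfies $\Theta(t,u+4)\le e^{4\mu}\Theta(t,u)$. We use the test function
\[
\vartheta(t,x):=e^{-4\mu}x\,\Theta(t,u(x))\quad(x\le1)\,,\qquad \vartheta(t,y):=\int_0^y\Theta(t,s^\delta)\,\rd s\quad(y\ge2)\,.
\]
Near $x=1$ and $y=2$ these expressions do not depend on $t$ or $u_0$, and we join them by a fixed smooth positive function. Then $\partial_t\vartheta\ge0$, and $\vartheta$ is convex on $[2,\infty)$. Wherever $k(x,y)>0$ and $x<y$,
\[
\tilde\vartheta(x,y)\ge x\,\Theta(t,u(y))-e^{-4\mu}x\,\Theta(t,u(x))\ge0\,.
\]
Moreover,
\begin{equation}\label{b8}
\int_0^ye^{\mu s^\delta}\,\rd s\sim\frac{y\,e^{\mu u(y)}}{\mu\delta\,u(y)}\qquad\text{as }y\to\infty\,.
\end{equation}
By \eqref{b6}, \eqref{b8}, and mass conservation, $G:=\int\vartheta\phi$ satisfies
\begin{equation}\label{b9}
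c\,\bar u^{-2}e^{\mu\bar u}\le G\le Ce^{\mu\bar u}\,.
\end{equation}

Put $\Lambda:=\mu\bar u\bar a/\lambda=e^{-5\mu}\mu\delta\,\bar u\bar a$ and $\mathcal E:=\cL\vartheta-\Lambda\vartheta$, so that $G'\ge\Lambda G+\int\mathcal E\phi$. For dust, $|\partial_x^2\vartheta|\le Cu^2x^{-1}\Theta$, and $\partial_x^2\vartheta=0$ when $u>\bar u+2$. Using $\cF^*\vartheta\ge-a\vartheta$ in all but the second case, we bound $\mathcal E$ from below in four regions.
\begin{itemize}
\item If $u(x)\le\bar u-\sqrt{\bar u}$, which includes $x\in[1,2]$, then $x^{-2}$, $a(x)$, and $\Lambda$ are bounded by a power of $\bar u$. Hence
\[
\mathcal E\ge-C\bar u^Ce^{\mu\bar u-\mu\sqrt{\bar u}}x\ge-C\bar u^{-2}e^{\mu\bar u}x\,.
\]
\item If $y>2$ and $\bar u-\sqrt{\bar u}<u(y)\le\bar u+1$, then all fragments of $y$ have level at least $u(y)$. By \eqref{b8}, as $u_0\to\infty$,
\[
\cL\vartheta\ge a(y)\big(e^{-4\mu}ye^{\mu u(y)}-\vartheta\big)=(1+o(1))\,e^{-4\mu}\mu\delta\,\bar u\bar a\,\vartheta\,.
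\]
Thus $\mathcal E\ge0$.
\item If $y>2$ and $u(y)>\bar u+1$, then $\mathcal E\ge-(a+\Lambda)\vartheta\ge-Ce^{u(y)^3}$.
\item If $x<1$ and $u(x)>\bar u-\sqrt{\bar u}$, then $a+\Lambda\le C\bar ux^{-2}$ and $x^q\le C\bar u^{-n}$. Hence
\[
\mathcal E\ge-C\bar u^2e^{\mu\bar u}x^{-1}\ge-C\bar u^{2-n}e^{\mu\bar u}x^{-1-q}\,.
\]
\end{itemize}
Together with \eqref{b4}, \eqref{b9}, and $n\ge12$, these bounds give
\[
\frac{\rd}{\rd t}\log G\ge\Lambda-C-C\bar u^{-8}V\,.
\]
By \eqref{b3} and \eqref{b9}, it follows that $\int_0^t\Lambda\,\rd s\le\mu\bar u(t)-\mu u_0+2\log u_0+C\le\mu\bar u(t)$. In other words,
\[
I(t):=\int_0^t\bar u\,\bar a\,\rd s\le\lambda\,\bar u(t)\,,\qquad t\in[0,T_*]\,.
\]

\medskip\noindent{\bf Step 6: Conclusion.} Since $\bar u\ge\max\{u_0,I/\lambda\}$,
\[
\int_0^t\bar a\,\rd s=\int_0^t\frac{I'}{\bar u}\,\rd s\le\int_0^{\lambda\bar u(t)}\frac{\rd s}{\max\{u_0,s/\lambda\}}=\lambda+\lambda\log\frac{\bar u}{u_0}=\log\frac{\bar u\bar y}{y_0}+\lambda-\log u_0\,.
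\]
For $\log u_0>\lambda$, this estimate and \eqref{b7} show that both inequalities in \eqref{b5} are strict at $T_*$. Therefore $T_*=T$, and
\[
T=\int_0^T\frac{I'}{\bar u^{1+\gamma/\delta}}\,\rd t\le\int_0^\infty\frac{\rd s}{\max\{u_0,s/\lambda\}^{1+\gamma/\delta}}=Cu_0^{-\gamma/\delta}\,.
\]
This is false for large $u_0$. \qed

\subsection{Proofs of Theorem~\ref{T3}~(b) and Corollary~\ref{C4}}

\begin{proof}[Proof of Theorem~\ref{T3}~(b)]
The bounds on $k$ follow from $xy=xa(y)$. Test \eqref{W} with $\vartheta(x)=\Phi(x/\eta)$. Then $\cL\vartheta(y)\le y(2-\vartheta(y))$ and $|\tilde\vartheta|\le2$, while $\vartheta\to1$ and $\tilde\vartheta\to-1$ as $\eta\to0$. By dominated convergence and mass conservation,
\[
0\le M_0(f)+t\Big(\varrho-\frac{\varrho^2}{2}\Big)\,,
\]
which fails for large $t$ when $\varrho>2$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{C4}]
Let $p:=(2\theta_0-1)_+<1$. For $x<1<y$, condition \eqref{K1} amounts to $k\le Cx^{1-2\theta_0}y^{\gamma\theta}$.

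If $\theta_0+\theta<3/2+1/\gamma$, then $\sigma_0:=p/2+(\theta-1/\gamma)_+<1$, and $k\le Cy(\omega(x)+\omega(y))^{\sigma_0}$ for $x<1<y$. For $x\le y\le1$, \eqref{K1} gives $k\le Cx^{-p}y^{-2}$. Together with \eqref{K3}, this proves \eqref{H} with $\varepsilon=0$, $N=2$, and $\sigma=\max\{\sigma_0,\theta\}$. So Theorem~\ref{T2}~(a) applies.

If $\theta_0+\theta>3/2+1/\gamma$, then $p=2\theta_0-1>0$, and we can choose $\sigma>1$ with $1+\gamma(\sigma-p/2)\le\gamma\theta$. The kernel of Theorem~\ref{T3}~(a) satisfies \eqref{K3} trivially. It also satisfies \eqref{K1}, because
\[
k\le Cy\,\omega(x)^{p/2}\omega(y)^{\sigma-p/2}\le Cx^{-p}y^{\gamma\theta}\,,\qquad x<1<y\,.
\]
Take $f$ from that theorem with $T=1$, and suppose that $t^+(f)>1$. As $f\in E_\theta$, the classical solution is continuous from $[0,1]$ to $Y$. By \eqref{K1}, the quantity $\iint(x+y+(x+y)^m)k\,\phi(x)\phi(y)$ is then bounded on $[0,1]$, and \eqref{w3} gives $(a+\omega^\tau)\phi\in L_1((0,1),E_0)$ for all $\tau<1$. So $\phi$ is a weak solution on $(0,1)$, a contradiction.
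\end{proof}

\begin{thebibliography}{99}

\bibitem{BC} J.~M. Ball and J.~Carr, \emph{The discrete coagulation-fragmentation equations: existence, uniqueness, and density conservation}, J. Stat. Phys., 61 (1990), pp.~203--234.

\bibitem{Ban} J.~Banasiak, \emph{Global solutions of continuous coagulation-fragmentation equations with unbounded coefficients}, Discrete Contin. Dyn. Syst. Ser. S, 13 (2020), pp.~3319--3334.

\bibitem{BLL} J.~Banasiak, W.~Lamb, and Ph.~Lauren\c{c}ot, \emph{Analytic Methods for Coagulation-Fragmentation Models}, Vols. I and II, CRC Press, Boca Raton, 2020.

\bibitem{BGL} P.~K. Barik, A.~K. Giri, and Ph.~Lauren\c{c}ot, \emph{Mass-conserving solutions to the Smoluchowski coagulation equation with singular kernel}, Proc. Roy. Soc. Edinburgh Sect. A, 150 (2020), pp.~1805--1825.

\bibitem{dC} F.~P. da Costa, \emph{Existence and uniqueness of density conserving solutions to the coagulation-fragmentation equations with strong fragmentation}, J. Math. Anal. Appl., 192 (1995), pp.~892--914.

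\bibitem{ELMP} M.~Escobedo, Ph.~Lauren\c{c}ot, S.~Mischler, and B.~Perthame, \emph{Gelation and mass conservation in coagulation-fragmentation models}, J. Differential Equations, 195 (2003), pp.~143--174.

\bibitem{LW1} Ph.~Lauren\c{c}ot and Ch.~Walker, \emph{The fragmentation equation with size diffusion: well-posedness and long-term behaviour}, European J. Appl. Math., 33 (2022), pp.~1083--1116. Numbering as in arXiv:2104.14798.

\bibitem{LW2} Ph.~Lauren\c{c}ot and Ch.~Walker, \emph{Well-posedness of the coagulation-fragmentation equation with size diffusion}, Differential Integral Equations, 35 (2022), pp.~211--240. Numbering as in arXiv:2110.09095.

\bibitem{OFJM} P.~Olesen, J.~Ferkinghoff-Borg, M.~H. Jensen, and J.~Mathiesen, \emph{Diffusion, fragmentation, and coagulation processes: analytical and numerical results}, Phys. Rev. E, 72 (2005), 031103.

\bibitem{Shi} S.~Shindin, \emph{Local and global solutions to continuous fragmentation-coagulation equations with vanishing diffusion and unbounded fragmentation and coagulation rates}, arXiv:2605.14452 (2026).

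\bibitem{Sim} J.~Simon, \emph{Compact sets in the space $L^p(0,T;B)$}, Ann. Mat. Pura Appl. (4), 146 (1987), pp.~65--96.

\bibitem{VZ} R.~D. Vigil and R.~M. Ziff, \emph{On the stability of coagulation-fragmentation population balances}, J. Colloid Interface Sci., 133 (1989), pp.~257--264.

\end{thebibliography}
\end{document}
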